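\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Adaptive Group Testing: Near-Tight Bounds on the Cutoff for Individual Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the number of adaptive group tests needed, in the worst case, to find $d$ defective items among $n$. Testing the items one at a time takes $n-1$ tests. In 1981 Hu, Hwang and Wang showed that pooling does better when $n>3d$, and conjectured that it cannot do better when $n\le 3d$. The largest ratio $n/d$ for which this has been established, by Riccio and Colbourn in 2000, is about $2.709$. We raise it to $2.98$: for all large $d$ and all $n\le 2.98d$, no algorithm saves even one test. We also show that the conjectured constant $3$ is exactly right for algorithms that keep $o(d)$ positive tests unexplained at any one time, a class that includes the usual binary splitting algorithms. The conjecture in its full form remains open. Our main tool is a perturbation analysis of an adversary, which resembles one used by Chan, Jaggi, Saligrama and Agnihotri for linear programming decoders. We combine our analysis with a strengthened counting bound. All constants are explicit.
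\end{abstract}

\section{Introduction}
In {\it group testing} one must find the defective members of a set of $n$ items. A test is applied to a subset of the items, and is positive exactly when that subset contains a defective~\cite{Dor,DuHwang}. This paper concerns the {\it adaptive combinatorial} version. The number $d$ of defectives is known, each test may depend on earlier outcomes, no error is allowed, and an algorithm is charged for its worst input. The optimal number of tests is denoted by $M(d,n)$. Individual testing gives $M(d,n)\le n-1$, since the status of the last item can be deduced. A basic question is when pooling is of any use at all.

\noindent{\bf The cutoff problem:}
For the expected number of tests with independently defective items, Ungar~\cite{Ung} answered this question in 1960. The worst case has proved harder. Hu, Hwang and Wang~\cite{HHW} showed that $M(d,n)<n-1$ for $n>3d$, and conjectured that
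\begin{equation}\label{eq:conj}
M(d,n)=n-1\qquad\text{for }d<n\le 3d .
\end{equation}
They proved (\ref{eq:conj}) for $n/d\le 5/2$. Du and Hwang~\cite{DH82} extended this to $21/8$, and Leu, Lin and Weng~\cite{LLW} to $43/16$ when $d\ge193$. Riccio and Colbourn~\cite{RC} obtained every ratio below $\log_{3/2}3\approx2.709$ for large $d$. To our knowledge this is still the best result; see~\cite{Ald,ST} for more recent accounts. Fischer, Klasner and Wegener~\cite{FKW} proved the conjecture for algorithms whose tests contain at most two items.

\noindent{\bf Two-phase adversaries:}
The standard tool for the general problem is the inequality
\[
M(d,n)\ge\min\Big\{n-1,\;2l+\Big\lceil\log_2\tbinom{n-l}{d-l}\Big\rceil\Big\},\qquad 0<l<d
\]
(see~\cite{DH82,DuHwang}). It describes an adversary that first extracts two tests for each of $l$ defectives, and then falls back on the counting bound. With the best $l$ its second term is about $2d+(n-d)\log_2(4/3)$, which drops below $n$ at the Riccio--Colbourn ratio. We keep this two-phase plan and strengthen both phases.

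\noindent{\bf Perturbation analysis:}
Chan, Jaggi, Saligrama and Agnihotri~\cite{CJSA} study non-adaptive testing with few defectives, and do not consider the cutoff problem. They certify a decoder by listing a finite set of local perturbations, computing case by case how each one changes a linear objective, and adding up the changes. The analysis of our lower bound has a similar form. Our first-phase adversary summarizes all past outcomes by paths and cycles of pairs and triples of items. Any test, however large, is answered by one of eleven local rules, and a case analysis controls the effect of each rule on two linear objectives. In effect this raises the price of a defective from $2$ tests to about $2.36$.

\noindent{\bf Counting with a bonus:}
The first phase may leave behind many disjoint triples, each known to contain a defective, and the counting bound undervalues these. In the second phase we replace the number of solutions by a weighted volume which can still be at most halved by a test. A triple holding $5/4$ defectives on average is then worth $2.5$ tests, where plain counting gives about $2.43$.

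\subsection{Our contributions}
\begin{itemize}
\item We prove that $M(d,n)=n-1$ for $n\le\rho d-O(\log d)$, where $\rho>2.9803$. This closes about $93\%$ of the gap between $2.709$ and $3$. Equivalently, the asymptotic cutoff prevalence $d/n$ lies in $[1/3,\,0.3356]$; the previous interval was $[1/3,\,0.3691]$.
\item At the conjectured cutoff we obtain $M(d,3d)\ge2.986d$ for large $d$. The inequality above gives about $2.830d$.
\item We determine the cutoff ratio exactly for algorithms with $o(d)$ unexplained positive tests at any time. It equals $3$, with no restriction on the sizes of the tests.
\end{itemize}
We do not prove (\ref{eq:conj}) in full. For unrestricted algorithms the ratios between $\rho$ and $3$ remain open, and the additive constant in our general bound is too large to say anything new for small $d$.

Besides the two-phase plan, we borrow the following ideas. The observation that a positive pair costs the algorithm one further test comes from the early work on the conjecture~\cite{HHW,DuHwang}. Weighted volumes in search games go back to Berlekamp~\cite{Ber}. Balancing two objectives by alternating between answers is a very simple instance of Blackwell's approachability~\cite{Bla}.

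Section~\ref{sec:back} gives the model, the known results we use, and the two adversaries. Section~\ref{sec:main} states our results, and Section~\ref{sec:proofs} proves them. The Appendix reproves a known reduction in the form we need.

\section{Background}\label{sec:back}

\subsection{Model and Notation}
Throughout, $0<d<n$ and logarithms are binary. An algorithm is a decision tree of tests. It may stop only when a single admissible defective set is consistent with the outcomes. The admissible sets are those of size exactly $d$ or, where we say so, those of size at most $d$.

An item is {\it cleared} once it has been in a negative test. It is {\it certified} once it is the only uncleared item of some positive test. A positive test is {\it open} (unexplained) while it contains no certified item. The {\it width} of an algorithm is the largest number of tests open at one time, over all admissible inputs. Algorithms that isolate a defective in one positive group by binary splitting before starting on the next group, as in~\cite{Ald,DuHwang}, have width $O(\log n)$.

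For a power series $F$, $[x^j]F$ is the coefficient of $x^j$, and $F\preceq G$ means that the inequality holds for each coefficient. Our analysis has one parameter $z\in(0,1)$, from which we define
\[
p=\frac z{1+z},\quad q=1-p,\quad \alpha=\log(1+z),\quad \mu=\log\frac1z,\quad \eps=\alpha+\mu-2 .
\]
Note that $2^{-\eps}=4p$. We use the two values of $z$ in Table~\ref{tab:par}. Both satisfy
\begin{equation}\label{eq:par}
0<\eps\le\tfrac12,\qquad 2\alpha+\eps\le1 .
\end{equation}
For $z=\sqrt5-2$ the last inequality is an equality, because $(1+z)^3=8z$.

\begin{table}[h]
\centering
\caption{The two parameter choices (rounded).}\label{tab:par}
\begin{tabular}{c|cccc|l}
\hline
$z$&$p$&$\alpha$&$\mu$&$\eps$&used in\\\hline
$7/29$&$7/36$&$0.31194$&$2.05063$&$0.36257$&Theorems~\ref{thm:gen} and~\ref{thm:cut}\\
$\sqrt5-2$&$0.19098$&$0.30576$&$2.08273$&$0.38848$&Theorem~\ref{thm:width}\\\hline
\end{tabular}
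\end{table}

\subsection{Vertex covers of paths}\label{sec:poly}
Let $K$ be a disjoint union of paths with at most $n$ vertices, and give each vertex $v$ a multiplicity $\omega_v>0$. Its {\it cover polynomial} is
\[
V(x)=\sum_k V_kx^k=\sum_{C}\prod_{v\in C}(\omega_vx),
\]
where $C$ ranges over the vertex covers of $K$. Let $E(K)=zV'(z)/V(z)$ be the mean of the distribution $k\mapsto V_kz^k/V(z)$. We write $P_j(x)$ for the cover polynomial of a path on $j$ vertices of multiplicity $1$.

We use two classical facts. The generating polynomial of the matchings of a graph with positive edge weights has only real zeros~\cite{HL}. Every mode of a sum of independent Bernoulli variables is within $1$ of its mean~\cite{Dar}.

Complements of vertex covers of $K$ are independent sets, and these correspond to matchings in a union of paths with edge weights $1/\omega_v$. Hence $V$ has only real zeros, and the distribution above is that of a sum of at most $n$ independent Bernoulli variables. Its variance is at most $n/4$. By Chebyshev's inequality, the at most $3\sqrt n$ integers within $\sqrt n$ of the mean carry mass at least $3/4$. So a mode $k_0$ satisfies
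\begin{equation}\label{eq:mode}
|k_0-E(K)|\le1,\qquad V_{k_0}\ge\frac{V(z)\,z^{-k_0}}{4\sqrt n}.
\end{equation}

\subsection{Adversaries in this work}
Both adversaries play against an algorithm for at most $d$ defectives. Some items have been {\it declared} good or defective, and the others are {\it live}. We write $t$ for the number of tests made so far, $n'$ for the number of live items, and $d'$ for $d$ minus the number of declared defectives.

A test containing a declared defective is answered positively, and a test containing only declared good items is answered negatively. Nothing else changes in these two cases. For any other test, $X$ denotes its non-empty set of live items.

\subsubsection{The block adversary}
This adversary keeps a family of {\it blocks}, initially empty. A block is a pair or a triple of live items, which the adversary promises to contain a defective. A live item is {\it free}, {\it loose} or a {\it link} if it lies in zero, one or two blocks respectively. No item lies in three blocks, no triple has two links, and two blocks share at most one item. There are therefore five types of block. Table~\ref{tab:types} lists them, with a {\it cost} and a {\it weight} for later use.

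\begin{table}[h]
\centering
\caption{The types of block.}\label{tab:types}
\begin{tabular}{l|ccccc}
\hline
&isolated pair&end pair&inner pair&isolated triple&end triple\\\hline
links&$0$&$1$&$2$&$0$&$1$\\
cost&$1+\eps$&$1+\eps/2$&$1$&$1$&$1$\\
weight&$0$&$1/2$&$2/3$&$1$&$5/6$\\\hline
\end{tabular}
\end{table}

Three conventions apply to all rules. When an item is declared defective, the blocks containing it are deleted. After a negative answer, all items of $X$ are declared good and removed from their blocks. When a new block gives an end triple a second link, the remaining loose item is dropped from that triple, which becomes an inner pair.

The adversary applies the first rule that fits.
\begin{enumerate}
\item[R1.] $X$ contains a link. Answer positive and declare the link defective.
\item[R2.] $X$ contains an item of an isolated pair. Answer positive and declare that item defective.
\item[R3.] $X$ contains two loose items of one triple. Answer positive and drop the third item from that triple.
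\item[R4.] $X$ contains loose items $u,v$ of different blocks. Answer positive and add the block $\{u,v\}$.
\end{enumerate}
If none of these fits, then $X$ has at most one loose item and its other items are free.
\begin{enumerate}
\item[R5.] $|X|\ge3$. Answer positive and add a triple contained in $X$, including the loose item if there is one.
\item[R6.] $|X|=2$ and $X$ meets an end pair. Answer positive and add the block $X$.
\item[R7.] $|X|=2$ and $X$ meets an isolated triple. Answer negative.
\item[R8.] $|X|=2$ and $X$ meets an end triple. On the first, third, \dots\ use of this rule, answer positive and add the block $X$. On its other uses, answer negative.
\item[R9.] $X$ consists of two free items. Alternate as in R8, counting the uses of this rule separately.
\item[R10.] $X$ is a single item, free or in a triple. Answer negative.
\item[R11.] $X$ is the loose item of an end pair. Answer negative and declare the link of that pair defective.
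\end{enumerate}
The rules cover all tests and preserve the stated structure. A block only ever shrinks, or is deleted because one of its items is declared defective. Hence at all times:
\begin{quote}
$(*)$ Every negative test contains only declared good items, and every positive test contains a declared defective or a block.
\end{quote}
So any set of at most $d'$ live items that meets all blocks, together with the declared defectives, is consistent with the answers.

A connected component of the blocks is of one of three kinds. It may be an isolated triple. It may be a {\it chain}, which consists of two end blocks joined through zero or more inner pairs. Or it may be a {\it ring}, by which we mean a cycle of $k\ge3$ inner pairs on $k$ items, or an isolated pair ($k=2$ items).

\subsubsection{The volume adversary}
This adversary makes no further declarations. It partitions the live items into a {\it core}, some rings, and $m$ triples, and keeps a family $\cR$ of subsets of the core. A {\it candidate} is a set of at most $d'$ items formed from a member of $\cR$, a vertex cover of each ring, and a non-empty subset of each triple. Every candidate, together with the declared defectives, will be consistent with the answers.

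Let $\eta=10^{-5}$ and $\lambda_j=\max\{0,1-j\eta\}$. Define
\[
u_i=\begin{cases}\exp\big(-\sum_{j\ge i}\lambda_j\big),&i\ge0,\\0,&i<0,\end{cases}
\qquad\qquad
G_m(x)=2^{5m/2}\sum_{j\ge0}u_{4j-5m}\,x^j .
\]
The sequence $u_i$ is non-decreasing and at most $1$, and $\log(1/u_0)<72200$. With $R(x)=\sum_{S\in\cR}x^{|S|}$, the {\it volume} of the position is
\begin{equation}\label{eq:vol}
\Lambda=[x^{d'}]\;R(x)\,G_m(x)\prod_{\text{rings}}2xP_{k-1}(x),
\end{equation}
where $k$ is the number of items of the ring. Observe that $xP_{k-1}(x)$ enumerates the covers of a ring that contain any one prescribed item.

To {\it absorb} some rings or triples is to move their items into the core, and to replace $\cR$ by all unions of one of its members with a cover of each absorbed ring and a non-empty subset of each absorbed triple. The adversary again applies the first rule that fits.
\begin{enumerate}
\item[V1.] $X$ contains an item $v$ of a ring. Answer positive, absorb the ring, and keep only the sets containing $v$.
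\item[V2.] $X$ contains two items $u,v$ of one triple. Answer positive, absorb the triple, and keep the sets meeting $\{u,v\}$.
\item[V3.] $X$ contains items $u,v$ of different triples. Answer positive, absorb both, and keep the sets meeting $\{u,v\}$.
\item[V4.] $X$ contains a single item $u$ outside the core, lying in a triple $\{u,v,v'\}$. The positive option absorbs the triple and keeps the sets meeting $X$. The negative option keeps the members of $\cR$ disjoint from $X$, moves $u$ to the core without adding it to any set, and makes $\{v,v'\}$ a ring. Take the option of larger volume.
\item[V5.] $X$ lies in the core. Keep the sets meeting $X$ or the sets disjoint from $X$, whichever gives the larger volume, and answer accordingly.
\end{enumerate}
In each case every new candidate is an old candidate and agrees with the answer.

\subsection{Exactly $d$ versus at most $d$ defectives}
The following reduction is due to Hwang, Song and Du~\cite{HSD}, apart from the statement about width. We prove it in the Appendix.

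\begin{theorem}[\cite{HSD}]\label{thm:red}
An algorithm for exactly $d$ defectives with at most $T$ tests and width at most $w$ yields an algorithm for at most $d$ defectives with at most $T+1$ tests and width at most $w$.
\end{theorem}

\section{Main Results}\label{sec:main}
Our first result holds for all adaptive algorithms.

\begin{theorem}\label{thm:gen}
For $d<n\le5d$,
\[
M(d,n)\ge\min\Big\{n-1,\;\; n\log\frac{36}{29}+d\log\frac{29}{7}-\frac12\log n-73000\Big\}.
\]
\end{theorem}

At $n=3d$ the leading term exceeds $2.9864d$. The range in which the minimum equals $n-1$ gives our bound on the cutoff. Define
\[
\rho=\frac{\log(29/7)}{\log(29/18)}=2.98031\ldots
\]

\begin{theorem}\label{thm:cut}
$M(d,n)=n-1$ whenever $d<n\le\rho d-\log d-110000$. In particular, $M(d,n)=n-1$ whenever $d<n\le2.98d$ and $d\ge4\cdot10^8$.
\end{theorem}

We have not tried to optimize the additive constants. For algorithms of small width we reach the conjectured ratio.

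\begin{theorem}\label{thm:width}
If $d<n\le3d-5w-\log d-15$, then every algorithm of width at most $w$ for exactly $d$ defectives needs $n-1$ tests in the worst case.
\end{theorem}

{\bf Note:} The constant $3$ in Theorem~\ref{thm:width} cannot be increased. Testing pairs, and splitting each positive pair at once, has width $1$ and takes at most $(n+3d)/2+O(1)$ tests~\cite{FKW,Ald}. Theorem~\ref{thm:width} also shows that an algorithm refuting (\ref{eq:conj}) at a ratio $3-\delta$ would have to keep about $\delta d/5$ or more positive tests open simultaneously.

\section{Proofs of Theorems~\ref{thm:gen}--\ref{thm:width}}\label{sec:proofs}

\subsection{Unrestricted algorithms}
\noindent{\bf Proof of Theorem~\ref{thm:gen}:}

\noindent{\bf \underline{Proof sketch:}} The argument has four steps.

\noindent{\bf (1)} \underline{Perturbing two objectives:} The block adversary plays first. It essentially preserves two linear objectives $A$ and $B$ (Claim~\ref{clm:pert}). If the game ends in this phase, $B$ shows that $n$ tests were made.

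\noindent{\bf (2)} \underline{Halving the volume:} The volume adversary forces at least $\log\Lambda$ further tests (Claims~\ref{clm:G} and~\ref{clm:vol}).

\noindent{\bf (3)} \underline{Comparing volume with cost:} Evaluated at $z$, the factors of the volume are at least as large as the objective $A$ assumes (Claim~\ref{clm:static}).

\noindent{\bf (4)} \underline{Timing the switch:} Each rule is local, so there is a moment at which the coefficient extracted in (\ref{eq:vol}) is close to the dominant one (Claim~\ref{clm:lip}). We change adversaries at that moment.

\noindent{\bf \underline{Proof details:}}
For a state of the block adversary define
\[
A=t+\alpha n'+\mu d'-(\text{total cost of the blocks}),\qquad
B=t+n'-(\text{total weight of the blocks}).
\]

\begin{claim}\label{clm:pert}
If (\ref{eq:par}) holds, then at all times $A\ge\alpha n+\mu d-3\eps/2$ and $B\ge n$.
\end{claim}
\noindent{\it Proof of Claim~\ref{clm:pert}:}
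Initially $A=\alpha n+\mu d$ and $B=n$. A test adds $1$ to both. Declaring an item good changes $(A,B)$ by $(-\alpha,-1)$, and declaring it defective changes $(A,B)$ by $(-2-\eps,-1)$. It remains to account for the blocks. From Table~\ref{tab:types}, the changes in (cost, weight) of an existing block are as follows.
\begin{itemize}
\item {\it Attaching} (a loose item becomes a link): $(0,-1/6)$ for either type of triple, and $(-\eps/2,1/6)$ for an end pair. Because of R2, nothing is attached to an isolated pair.
\item {\it Releasing} (a link becomes loose): $(\eps/2,-1/6)$ for an inner pair, $(\eps/2,-1/2)$ for an end pair, and $(0,1/6)$ for an end triple.
\item {\it Shrinking} (a triple loses a loose item): $(\eps,-1)$ for an isolated triple, and $(\eps/2,-1/3)$ for an end triple.
\end{itemize}
When a link is declared defective, two blocks are deleted. A deleted end block causes no release, and a deleted inner pair causes one. Each of the two deletions, together with its release, therefore lowers the total cost by at least $1-\eps/2$ and the total weight by at least $1/2$. (If both releases affect the same block, perform them one after the other.)

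Table~\ref{tab:rules} adds up these contributions for each rule. By (\ref{eq:par}), no rule other than R8 and R9 decreases $A$ or $B$. For each of R8 and R9, a positive answer and the following negative answer together decrease neither objective. Each of these two rules has at most one unmatched use. That use is positive, so it increases $B$, and it lowers $A$ by $\eps/2$ or $\eps$ respectively. \hfill$\Box$

\begin{table}[h]
\centering
\caption{Lower bounds on the perturbation of the two objectives.}\label{tab:rules}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
\hline
rule&change in $A$&change in $B$\\\hline
R1&$1-(2+\eps)+2(1-\eps/2)=1-2\eps$&$1-1+\frac12+\frac12=1$\\
R2&$1-(2+\eps)+(1+\eps)=0$&$1-1=0$\\
R3&$1-\eps-\eps/2$&$1+\frac56-\frac16$\\
R4&$1-1=0$&$1-\frac23-\frac16-\frac16=0$\\
R5, no loose item&$1-1=0$&$1-1=0$\\
R5, one loose item&$1-1=0$&$1-\frac56-\frac16=0$\\
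R6&$1-(1+\eps/2)+\eps/2=0$&$1-\frac12-\frac16=\frac13$\\
R7&$1-2\alpha-\eps$&$1-2+1=0$\\
R8, positive&$1-(1+\eps/2)=-\eps/2$&$1-\frac12+\frac16=\frac23$\\
R8, negative&$1-2\alpha-\eps/2\ge\eps/2$&$1-2+\frac13=-\frac23$\\
R9, positive&$1-(1+\eps)=-\eps$&$1$\\
R9, negative&$1-2\alpha\ge\eps$&$1-2=-1$\\
R10&$1-\alpha-\eps$&$1-1=0$\\
R11&$1-\alpha-(2+\eps)+(1+\eps/2)+(1-\eps/2)=1-\alpha-\eps$&$1-2+\frac12+\frac12=0$\\\hline
\end{tabular}
\end{table}

We turn to the second phase. Define
\[
f(x)=\frac{56+76x+20x^2}{19},\qquad g(x)=\frac{20}{19}\,(3+3x+x^2).
\]

\begin{claim}\label{clm:G}
For $m\ge1$ we have $G_m\preceq xfG_{m-1}$ and $G_m\preceq xgG_{m-1}$.
\end{claim}
\noindent{\it Proof of Claim~\ref{clm:G}:}
Let $a(x)=a_0+a_1x+a_2x^2$ be either $f$ or $g$. Comparing coefficients of $x^j$ and putting $i=4j-5m$, we must show that
\begin{equation}\label{eq:rec}
a_0u_{i+1}+a_1u_{i-3}+a_2u_{i-7}\ge4\sqrt2\,u_i .
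\end{equation}
This is trivial for $i<0$. For $0\le i<7$ the first term suffices, since $u_{i+1}=e^{\lambda_i}u_i$ and $a_0e^{\lambda_i}>7$.

Let $i\ge7$ and $y=e^{-4\lambda_i}$. Since $\lambda_{i-r}\le\lambda_i+r\eta$, we have $u_{i-3}\ge e^{-3\lambda_i-6\eta}u_i$ and $u_{i-7}\ge e^{-7\lambda_i-28\eta}u_i$. So the left side of (\ref{eq:rec}) is at least $e^{-28\eta}y^{-1/4}a(y)\,u_i$. On $y>0$ the function $y^{-1/4}a(y)$ is smallest at the positive root of $7a_2y^2+3a_1y=a_0$. For $f$ this root is $0.21676\ldots$ and the minimum is $5.6627\ldots$ For $g$ the root is $0.2746\ldots$ and the minimum is $5.6699\ldots$ Finally, $5.66\,e^{-28\eta}>5.658>4\sqrt2$. \hfill$\Box$

\begin{claim}\label{clm:vol}
From a position of volume $\Lambda>0$, the volume adversary forces at least $\log\Lambda$ further tests.
\end{claim}
\noindent{\it Proof of Claim~\ref{clm:vol}:}
We first show that every rule retains at least half of the volume. All factors in (\ref{eq:vol}) have non-negative coefficients, so it is enough to compare those that change. V1 halves the volume exactly, and the volumes of the two options in V5 add up to $\Lambda$.

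V2 replaces $G_m$ by $x(2+x)(1+x)G_{m-1}$. Since $g\preceq2(2+3x+x^2)$, Claim~\ref{clm:G} applies.

V3 replaces $G_m$ by $x^2r(x)G_{m-2}$, where
\[
r(x)=(3+3x+x^2)^2-(2+x)^2=5+14x+14x^2+6x^3+x^4 .
\]
Here $g^2=\frac{400}{361}(9+18x+15x^2+6x^3+x^4)\preceq2r$, and we apply Claim~\ref{clm:G} twice.

For V4 write $R=R_0+R_1$, where $R_0$ enumerates the members of $\cR$ disjoint from $X$. The negative and positive options replace $RG_m$ by $F_-G_{m-1}$ and $F_+G_{m-1}$ respectively, where
\[
F_-=2x(1+x)R_0,\qquad F_+=x(1+x)^2R_0+x(3+3x+x^2)R_1 .
\]
By Claim~\ref{clm:G},
\[
\Big(\frac9{19}F_-+\frac{10}{19}F_+\Big)G_{m-1}=\frac x2\,(fR_0+gR_1)\,G_{m-1}\succeq\frac12RG_m .
\]
So a weighted average of the two volumes is at least $\Lambda/2$, and hence so is the larger one.

It remains to show that there are two candidates whenever $\Lambda>1$, so that the algorithm cannot stop. If there are no rings and no triples, then $\Lambda$ is at most the number of candidates, because $u_i\le1$. Otherwise, note that $G_m$ has no term of degree below $m$. Thus $\Lambda>0$ implies that some member of $\cR$, a minimum cover of each ring, and one item of each triple have total size at most $d'$. A triple offers three choices of an item. A ring has at least two minimum covers, since a minimum cover is neither empty nor the whole ring and can be rotated. \hfill$\Box$

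We now connect the two phases. Take a state of the block adversary with $\ell$ rings and $m$ isolated triples. The volume adversary starts with these rings and triples. Its core consists of the free items and the items of the chains. The family $\cR$ consists of the subsets of the core that meet every block of every chain and contain at most one loose item of each end triple. By $(*)$, all candidates are consistent with the answers.

To this state we associate a union of paths $K$, with multiplicities $1$ unless stated otherwise.
\begin{itemize}
\item A free item gives an isolated vertex.
\item A chain of $k$ blocks gives a path on $k+1$ vertices. Its inner vertices are the links. Each terminal vertex stands for the loose items of one end block, and its multiplicity is their number ($1$ or $2$).
\item A ring on $k$ items gives the path on $k-1$ vertices left by omitting any one item.
\end{itemize}
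If $V$ is the cover polynomial of $K$, then the initial volume is
\begin{equation}\label{eq:init}
\Lambda=[x^{d'}]\,(2x)^\ell\,V(x)\,G_m(x).
\end{equation}
For the rest of this subsection $z=7/29$, so that $2^{-\eps}=7/9$.

\begin{claim}\label{clm:static}
$(2z)^\ell\,V(z)\,\big(4\sqrt2\,z^{5/4}\big)^m\ge(1+z)^{n'}\,2^{-(\text{total cost})}$.
\end{claim}
\noindent{\it Proof of Claim~\ref{clm:static}:}
Both sides are products over the free items and the components, so we treat these one at a time. Recall that $q=1/(1+z)$. A free item gives equality. So does an isolated pair, since $2z(1+z)q^2=2p=2^{-1-\eps}$. For an isolated triple we need
\begin{equation}\label{eq:triple}
4\sqrt2\,z^{5/4}q^3\ge\tfrac12 .
\end{equation}
This is equivalent to $2^{14}\cdot7^5\cdot29^7\ge36^{12}$, whose two sides are $4.750\ldots\times10^{18}$ and $4.738\ldots\times10^{18}$.

Let $V^{(j)}_k$ be the value at $z$ of the cover polynomial of a path on $k+1$ vertices with $j$ terminals of multiplicity $2$. Put $y^{(j)}_k=2^kq^{k+1+j}V^{(j)}_k$. A chain of $k\ge2$ blocks with $j$ end triples has $k+1+j$ items and cost $k+(2-j)\eps/2$. So we need
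\begin{equation}\label{eq:chain}
y_k^{(0)}\ge7/9,\qquad y_k^{(1)}\ge\sqrt{7/9}=0.8819\ldots,\qquad y_k^{(2)}\ge1\qquad(k\ge2).
\end{equation}
Either a terminal is in the cover, or it is not and its neighbour is. For $k\ge2$ this gives
\[
y_k^{(j)}=2p\,y_{k-1}^{(j)}+4pq\,y_{k-2}^{(j)}\quad(j=0,1),\qquad
y_k^{(2)}=4pq\,y_{k-1}^{(1)}+4pq^2\,y_{k-2}^{(1)} .
\]
The initial values are $y^{(0)}_0=1$, $y^{(0)}_1=2(1-q^2)$, $y^{(1)}_0=1-p^2$ and $y^{(1)}_1=2pq(3q+2p)$. Rounding down, we obtain
\[
\begin{array}{c|cccc}
k&0&1&2&3\\\hline
y_k^{(0)}&1&0.702&0.899&0.789\\
y_k^{(1)}&0.962&0.878&0.944&0.918\\
y_k^{(2)}&&&1.036&1.035
\end{array}
\]
Since $2p+4pq>1$, induction gives $y_k^{(0)}\ge0.789$ and $y_k^{(1)}\ge0.918$ for all $k\ge2$. Since $4pq+4pq^2>1.13$, it follows that $y_k^{(2)}>1$ for $k\ge4$. This proves (\ref{eq:chain}).

Finally, a ring on $k\ge3$ items has cost $k$, and $2^kq^k\cdot2zP_{k-1}(z)=8p\,y^{(0)}_{k-2}\ge\frac{14}9\cdot0.702>1$. \hfill$\Box$

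The switch is governed by the {\it surplus}
\[
h=d'-\ell-\tfrac54m-E(K).
\]

\begin{claim}\label{clm:lip}
One answer of the block adversary changes $h$ by less than $20$.
\end{claim}
\noindent{\it Proof of Claim~\ref{clm:lip}:}
We first show that deleting a vertex $v$ from a union of paths lowers $E$ by an amount in $[0,2]$. Let $N$ be the set of neighbours of $v$. Conditioning on whether $v$ is in the cover shows that $E(K)$ is a convex combination of $1+E(K-v)$ and $|N|+E(K-v-N)$. Each vertex of $N$ has degree at most $1$ in $K-v$. Induction on the number of vertices therefore gives $E(K)-E(K-v)\in[0,1]$ whenever $|N|\le1$. Applying this to the two neighbours in turn settles the case $|N|=2$.

Now consider one answer. Let $Z$ consist of the newly declared items and the items of all blocks that are added, deleted, shrunk or changed in type. Inspection of the rules gives $|Z|\le7$; the extreme case is R1 applied to two inner pairs lying between two end triples. For any ring that meets $Z$, before or after the answer, choose the omitted item in $Z$. After the vertices that stand for items of $Z$ are deleted, the old and new graphs $K$ coincide. Hence $E(K)$ changes by at most $14$. Also $d'$ changes by at most $1$, and each of $\ell$ and $m$ by at most $2$. \hfill$\Box$

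We can now finish the proof. By Theorem~\ref{thm:red} there is an algorithm for at most $d$ defectives that uses at most $M(d,n)+1$ tests. Initially $h=d-pn\ge d/36$. If $d<792$ the asserted bound is negative, so we may assume that initially $h\ge22$. Let the block adversary play as long as $h\ge22$. By Claim~\ref{clm:lip}, $h\ge2$ in every state that is reached.

The graph $K$ has a cover of size at most $E(K)$. So in every such state some set of at most $E(K)+\ell+m\le d'-2$ live items meets all blocks. Take a minimal such set. If any item is live, then some live item lies outside this set, because all blocks have at least two items. Adding that item gives a second consistent set. Hence the algorithm can stop during this phase only if no item is live. In that case $t=B\ge n$ by Claim~\ref{clm:pert}, and so $M(d,n)\ge n-1$.

Otherwise we reach a state with $2\le h<22$, and the volume adversary takes over. Let $k_0$ be as in (\ref{eq:mode}), and put $j=d'-\ell-k_0$. Then $j-5m/4=h+E(K)-k_0$ lies in $[1,23]$. Keeping a single term in (\ref{eq:init}), and then using (\ref{eq:mode}), we get
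\[
\Lambda\ \ge\ 2^\ell\,V_{k_0}\,2^{5m/2}u_0\ \ge\ \frac{u_0z^{23}}{4\sqrt n}\;z^{-d'}\,(2z)^\ell\,V(z)\,\big(4\sqrt2\,z^{5/4}\big)^m .
\]
Claims~\ref{clm:vol} and~\ref{clm:static} now give
\[
M(d,n)+1\ \ge\ t+\log\Lambda\ \ge\ A-\tfrac12\log n-2-23\mu-\log(1/u_0).
\]
By Claim~\ref{clm:pert} the right side exceeds $\alpha n+\mu d-\frac12\log n-72300$. \hfill$\blacksquare$

\vspace{0.1in}
\noindent{\bf Proof of Theorem~\ref{thm:cut}:}
We have $\rho=\mu/(1-\alpha)$, so $\alpha n+\mu d=n+(1-\alpha)(\rho d-n)$. Since $1-\alpha>0.688$ and $n<3d$, the hypothesis gives $(1-\alpha)(\rho d-n)\ge\frac12\log n+73000$. Theorem~\ref{thm:gen} then yields $M(d,n)\ge n-1$. The last statement follows because $0.0003d\ge\log d+110000$ for $d\ge4\cdot10^8$. \hfill$\blacksquare$

{\bf Note:} The ratio $\mu/(1-\alpha)$ equals $3$ at $z=\sqrt5-2$. Claims~\ref{clm:pert} and~\ref{clm:vol} still hold there, but the left side of (\ref{eq:triple}) is only $0.4928\ldots$ This is why the argument does not reach the conjectured ratio for all algorithms.

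\subsection{Algorithms of bounded width}
\noindent{\bf Proof of Theorem~\ref{thm:width}:}
Take $z=\sqrt5-2$, so that $\mu=3(1-\alpha)$. Suppose the given algorithm uses at most $T$ tests. Theorem~\ref{thm:red} provides an algorithm for at most $d$ defectives with at most $T+1$ tests and width at most $w$. Redefine the surplus as $h=d'-w-pn'$. The hypothesis gives $w<2d/5$, so initially
\[
h\ge d-w-0.191(3d-5w-15)\ge2 .
\]
Let the block adversary play as long as $h\ge2$. An answer lowers $h$ by at most $1$. Hence $h\ge1$, and so $d'\ge w+1$, in every state that is reached.

Call a positive test {\it pending} if it contains no declared defective. By $(*)$, a positive test with only one uncleared item contains no block, so that item is a declared defective. Thus every certified item is a declared defective, and every pending test is open.

We claim that in every state the answers are consistent with an admissible set and at most $w$ tests are pending. If this holds before an answer, then at most $w+1\le d'$ tests are pending after it. Choosing a live item in each gives a consistent admissible set. The bound on the width then applies, and shows that at most $w$ tests are pending.

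Choose a block inside each pending test, and let $S$ be a minimal set meeting these blocks. Then $|S|\le w$. Every set of at most $d'$ live items containing $S$, together with the declared defectives, is consistent. As before, the algorithm can therefore stop in this phase only if no item is live, and then $T+1\ge B\ge n$.

Otherwise we reach a state with $1\le h<2$. Apply (\ref{eq:mode}) to the graph with $n''=n'-|S|$ isolated vertices. This gives $k_0$ with $|k_0-pn''|\le1$. It follows that $|S|+k_0\le d'$ and $k_0\ge d'-(1+p)w-3$. At least $\binom{n''}{k_0}$ sets are still consistent, so
\begin{align*}
T+1\ \ge\ t+\log\tbinom{n''}{k_0}
&\ \ge\ t+\alpha n''+\mu k_0-\tfrac12\log n-2\\
&\ \ge\ A-(\alpha+\mu+\mu p)w-3\mu-\tfrac12\log n-2 ,
\end{align*}
where the last step uses that costs are non-negative. Here $\alpha+\mu+\mu p<2.8$ and $3\mu+2+3\eps/2<9$. By Claim~\ref{clm:pert},
\[
T+1\ \ge\ n+(1-\alpha)(3d-n)-2.8w-\tfrac12\log n-9 .
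\]
Finally $1-\alpha>0.694$, $\;3d-n\ge5w+\log d+15$ and $\frac12\log n\le\frac12\log d+0.8$. Hence $T+1\ge n$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Dor} R.~Dorfman, ``The detection of defective members of large populations,'' \emph{Ann. Math. Statist.}, vol.~14, 1943.
\bibitem{DuHwang} D.-Z.~Du and F.~K.~Hwang, \emph{Combinatorial Group Testing and Its Applications}, 2nd~ed. World Scientific, 2000.
\bibitem{Ung} P.~Ungar, ``The cutoff point for group testing,'' \emph{Comm. Pure Appl. Math.}, vol.~13, 1960.
\bibitem{HHW} M.~C.~Hu, F.~K.~Hwang, and J.~K.~Wang, ``A boundary problem for group testing,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~2, 1981.
\bibitem{DH82} D.-Z.~Du and F.~K.~Hwang, ``Minimizing a combinatorial function,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~3, 1982.
\bibitem{LLW} M.-G.~Leu, C.-Y.~Lin, and S.-Y.~Weng, ``Note on a conjecture for group testing,'' \emph{Ars Combin.}, vol.~64, 2002.
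\bibitem{RC} L.~Riccio and C.~J.~Colbourn, ``Sharper bounds in adaptive group testing,'' \emph{Taiwanese J. Math.}, vol.~4, 2000.
\bibitem{Ald} M.~Aldridge, ``Rates of adaptive group testing in the linear regime,'' in \emph{Proc. IEEE ISIT}, 2019; arXiv:1901.09687.
\bibitem{ST} R.~Scheidweiler and E.~Triesch, ``Upper and lower bounds for competitive group testing,'' arXiv:2012.02630, 2020.
\bibitem{FKW} P.~Fischer, N.~Klasner, and I.~Wegener, ``On the cut-off point for combinatorial group testing,'' \emph{Discrete Appl. Math.}, vol.~91, 1999.
\bibitem{CJSA} C.~L.~Chan, S.~Jaggi, V.~Saligrama, and S.~Agnihotri, ``Non-adaptive group testing: Explicit bounds and novel algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1202.0206.
\bibitem{Ber} E.~R.~Berlekamp, ``Block coding with noiseless feedback,'' Ph.D. dissertation, MIT, 1964.
\bibitem{Bla} D.~Blackwell, ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific J. Math.}, vol.~6, 1956.
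\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, ``Theory of monomer-dimer systems,'' \emph{Comm. Math. Phys.}, vol.~25, 1972.
\bibitem{Dar} J.~N.~Darroch, ``On the distribution of the number of successes in independent trials,'' \emph{Ann. Math. Statist.}, vol.~35, 1964.
\bibitem{HSD} F.~K.~Hwang, T.~T.~Song, and D.-Z.~Du, ``Hypergeometric and generalized hypergeometric group testing,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~2, 1981.
\end{thebibliography}

\appendix[Proof of Theorem~\ref{thm:red}]
Let $\cA$ be the given algorithm, let $D$ be the defective set, with $|D|\le d$, and let $U$ be the current set of uncleared items. Simulate $\cA$ as long as $|U|>d$. If $\cA$ asks for a test $X$ with $|U\setminus X|<d$, skip the test and report it as positive. Perform all other tests. Then $|U|\ge d$ throughout, and every $d$-set between $D$ and $U$ is consistent with all the reports. If $\cA$ stops while $|U|>d$, there can be only one such set. Hence $|D|=d$ and the output of $\cA$ is correct.

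Otherwise a negative test reduces $|U|$ to exactly $d$. Let $F$ be the set of items of $U$ not certified by the tests performed. Testing the items of $F$ individually determines $D$.

To count the tests, suppose $\cA$ had received $s$ reports before this last negative test, and let $y$ be an item newly cleared by it. The set $U$ and the swapped sets $(U\setminus\{v\})\cup\{y\}$, for $v\in F$, are $|F|+1$ sets of size $d$, all consistent with those $s$ reports. Each is obtained from $U\cup\{y\}$ by removing one item. So any test is negative either for all of them or for at most one of them, and $\cA$ needs $|F|$ further tests on one of them. Thus $s+|F|\le T$, whereas the new algorithm makes at most $s+1+|F|$ tests.

While $|U|>d$, each skipped test contains at least two uncleared items and so certifies nothing. Every open test of the new algorithm is therefore open for $\cA$. The last negative test and the individual tests create no open test, so the width is at most $w$. \hfill$\blacksquare$

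\end{document}
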